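\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Absolutely continuous spectrum without conductance]{Absolutely continuous spectrum without conductance in dimensions two and higher}
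\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operator, absolutely continuous spectrum, Landauer--B\"uttiker conductance}
\subjclass[2020]{Primary 47B36; Secondary 81Q10, 82C70}

\begin{document}

\begin{abstract}
For Schr\"odinger operators on the half-line, Bruneau, Jak\v{s}i\'c, Last and Pillet proved that the Landauer--B\"uttiker conductance of long samples in an energy interval stays positive exactly when the interval meets the absolutely continuous spectrum. We show that this equivalence fails on $\ZZ^d$ for every $d\geq2$. We construct an arbitrarily small potential whose absolutely continuous spectrum contains $[-2d,2d]$, while the conductance between any finite set and the boundary of a growing cube tends to zero in every energy interval. We also show that the equivalence does hold on strips.
\end{abstract}

\maketitle

\section{Introduction}

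A \emph{discrete Schr\"odinger operator} on an infinite set $\Omega\subset\ZZ^d$ acts in $\ell^2(\Omega)$ by
\[
 (H\psi)(x)=\sum_{y\in\Omega,\ |y-x|=1}\psi(y)+V(x)\psi(x),
\]
where $V$ is real and bounded. Its \emph{samples} are the restrictions $H_R$ to the sets $\Lambda_R=\Omega\cap\{1-R,\ldots,R\}^d$. Let $\partial_R$ consist of the sites of $\Lambda_R$ with a neighbour in $\Omega\setminus\Lambda_R$. Fix a finite non-empty set $X\subset\Omega$ and take $R$ so large that $X\subset\Lambda_R\setminus\partial_R$. One electronic reservoir is attached to $X$ and another one to $\partial_R$. At energy $E$ they are described by their self-energies, which are matrices $\Sigma(E)$ on $\ell^2(X)$ and $\Sigma_R(E)$ on $\ell^2(\partial_R)$, measurable in $E$.

\begin{definition}
The reservoirs are \emph{transparent} on a bounded open interval $I$ if for a.e.\ $E\in I$ there is $c(E)>0$, independent of $R$, such that both self-energies have imaginary part at least $c(E)$ and norm at most $1/c(E)$. With $G=(H_R-E-\Sigma-\Sigma_R)^{-1}$, the \emph{transmittance} and the \emph{Landauer--B\"uttiker conductance} are
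\[
 \calT_R(E)=4\tr\big((\Im\Sigma_R)\,G\,(\Im\Sigma)\,G^*\big),\qquad
 \calG_R(I)=\frac1{2\pi|I|}\int_I\calT_R(E)\,dE .
\]
\end{definition}

For example, one may attach to each contact site a copy of one fixed lead whose spectral density is positive a.e.\ on $I$. For the origin of these formulas and their rigorous derivation see \cite{BILP,AJPP}.

Physicists call a system conducting if its conductance survives as the sample grows. In spectral theory this role is played by the absolutely continuous (a.c.) spectrum, and it is a basic question whether the two notions agree. For $\Omega=\NN$ and $X=\{1\}$, their agreement at individual energies is tied to the Schr\"odinger conjecture \cite{BJP}, which was disproved by Avila \cite{Av2}. Nevertheless, Bruneau--Jak\v{s}i\'c--Last--Pillet \cite{BJLP} proved that they agree on intervals. Namely, they established the following two conjectures, which go back to Last:
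\begin{enumerate}[label=(\Roman*)]
\item if $I$ misses the a.c.\ spectrum, then $\calG_R(I)\to0$;
\item if $I$ meets the a.c.\ spectrum, then $\liminf_R\calG_R(I)>0$.
\end{enumerate}
Their proof uses one-dimensional results of Carmona \cite{Ca} and Last--Simon \cite{LS}.

Much less is known for $d\geq2$. In \cite{BJLP2} a general Hamiltonian is treated through its Jacobi representation, but the samples are then Krylov subspaces and not regions of space. Sadel \cite{Sa} extended Carmona's formula to graphs with a growing number of channels and deduced sufficient conditions for a.c.\ spectrum. Recently Berm\'udez-C\'ardenas--Sadel--Taarabt \cite{BST} added bounds on the multiplicity. It is also known that a.c.\ spectrum allows slow spreading of wave packets in higher dimensions \cite{BS,KL}. Slow spreading alone does not exclude a stationary current, as diffusion in three dimensions shows. To our knowledge, the validity of (II) for spatial samples in $\ZZ^d$ has remained open. We show that it is false.

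\begin{theorem}[see Section \ref{sec:main}]\label{thm:A}
Let $d\geq2$, $\Omega=\ZZ^d$ and $\delta>0$. There is $V:\ZZ^d\to[0,\delta]$ such that
\begin{enumerate}[label=(\alph*)]
\item at every site, the support of the a.c.\ part of the spectral measure contains $[-2d,2d]$;
\item $H$ is purely absolutely continuous in $[-2d,4-2d]$;
\item $\lim_{R\to\infty}\calG_R(I)=0$ for every finite $X$, every bounded open interval $I$ and all reservoirs transparent on $I$.
\end{enumerate}
\end{theorem}

The failure is caused by the growth of the number of channels, and it affects only (II).

\begin{theorem}[see Section \ref{sec:strips}]\label{thm:B}
Let $\Omega$, $V$ and $X$ be arbitrary, and let the reservoirs be transparent on $I$. Let $\rho$ be the a.c.\ part of the sum of the spectral measures at the sites of $X$.
\begin{enumerate}[label=(\alph*)]
\item If $\rho(I)=0$, then $\calG_R(I)\to0$.
\item If $\rho(I)>0$ and $\sup_R|\partial_R|<\infty$, as is the case on a strip, then $\liminf_R\calG_R(I)>0$.
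\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:A} also shows that the Carmona-type densities \eqref{eq:rho} tend to zero in measure. So a criterion which requires a lower bound on these densities, even along a subsequence, cannot be necessary for a.c.\ spectrum when $d\geq2$. We do not claim that the spectrum is purely a.c.\ above $4-2d$, and we do not consider the Thouless conductance.

Our potential is separable, so its spectral measures are built from convolutions of one-dimensional ones. The use of such convolutions to obtain a.c.\ spectrum from singular factors goes back to Malozemov--Molchanov, see \cite{Si1}. In each coordinate we alternate \emph{mirrors}, which trap the particle in finitely many levels, with \emph{slow media}, into which these levels leak. The coordinates take turns, so that at every energy scale one of them smooths the convolution. On the other hand, a wave of velocity $1/M$ enters a reservoir only with probability of order $1/M$. As a result the cube has roughly $MR$ relevant resonances, each of width roughly $1/(M^2R)$, and we let $M\to\infty$. The media are built from resonant potentials in the spirit of Naboko \cite{Na} and Simon \cite{Si2}. The shape of the resonances is found with the variation of constants estimate of Jitomirskaya--Last \cite{JL}.

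Section \ref{sec:prel} collects general facts on reservoirs and half-line operators. Section \ref{sec:constr} contains the construction and the proof of Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:strips}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $e_x$ for the standard basis vectors, $|\cdot|$ for the Lebesgue measure or the cardinality of a set, and $\Rot(\theta)$ for the rotation of $\RR^2$ by $\theta$. Constants denoted by $C$ depend at most on $d$. The norm of a measure is its total variation. For positive measures on $\RR$ we write $\alpha\prec_\Delta\beta$ if some positive measure on $\{(x,y):|x-y|\leq\Delta\}$ has first marginal $\alpha$ and second marginal at most $\beta$.

\subsection{Changing the reservoirs}
Let $\Theta_R$ be the diagonal matrix which counts the neighbours of a site in $\Omega\setminus\Lambda_R$. The \emph{standard reservoirs} are $\Sigma=i$ and $\Sigma_R=i\Theta_R$. We denote their transmittance by $\calT_R^0$, and we set
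\begin{equation}\label{eq:rho}
 \varrho_{R,x}(E)=\frac1\pi\Im\langle e_x,(H_R-i\Theta_R-E)^{-1}e_x\rangle .
\end{equation}
This inverse, as well as $G$, exists unless $E$ is an eigenvalue of $H_R$.

\begin{lemma}\label{lem:res}
Let the reservoirs be transparent on $I$.
\begin{enumerate}[label=(\roman*)]
\item The matrix $r=1+2i(\Im\Sigma)^{1/2}G(\Im\Sigma)^{1/2}$ is a contraction on $\ell^2(X)$, and $\calT_R=|X|-\tr r^*r$.
\item Along any sequence of values of $R$, $\calG_R(I)\to0$ if and only if $\calT^0_R\to0$ in measure on $I$.
\item $\calT_R^0\leq16\pi\sum_{x\in X}\varrho_{R,x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Im G=G^*(\Im\Sigma+\Im\Sigma_R)G$. Hence $r^*r+t^*t=1$ for $t=2(\Im\Sigma_R)^{1/2}G(\Im\Sigma)^{1/2}$, which gives (i). The same identity gives $\norm{PGP}\leq1/c(E)$ when $P$ is one of the projections $P_X,P_\partial$ onto $\ell^2(X),\ell^2(\partial_R)$. If $G'$ arises by changing only $\Sigma_R$, or only $\Sigma$, then respectively
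\[
 P_\partial GP_X=\big(1+P_\partial G(\Sigma_R-\Sigma_R')\big)P_\partial G'P_X,\qquad
 P_\partial GP_X=P_\partial G'P_X\big(1+(\Sigma-\Sigma')GP_X\big).
\]
So for a.e.\ $E\in I$ the numbers $\calT_R(E)$ and $\calT^0_R(E)$ are comparable uniformly in $R$. Both are at most $|X|$, and (ii) follows. For (iii) use the second formula with the standard reservoirs and $\Sigma'=0$. Its last factor then has norm at most $2$.
\end{proof}

\subsection{Half-line operators and transfer matrices}
A \emph{half-line potential} is a sequence $v:\NN=\{1,2,\ldots\}\to[0,1]$, and a \emph{word} is a finite sequence of this kind. Their transfer matrices are
\[
 T_n(E)=\begin{pmatrix}E-v(n)&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}E-v(1)&-1\\1&0\end{pmatrix},\qquad T_0=1.
\]
They propagate the vectors $\vec f(n)=(f(n+1),f(n))^\top$ of solutions of $f(n+1)+f(n-1)+v(n)f(n)=Ef(n)$.

Given a \emph{parity} $s\in\{1,-1\}$, let $h$ be the corresponding operator on $\ell^2(\NN)$ with the boundary condition $f(0)=sf(1)$. Let $\mu$ be its spectral measure at $e_1$; it is supported in $[-2,3]$. Let $u(n,E)$ be the solution with $u(0)=s$, $u(1)=1$, and put $K_R(E)=\sum_{n=1}^Ru(n,E)^2$. Then $\mu(\{E\})=1/K_\infty(E)$.

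For $B\in\SL$ let $\Phi(E)$ be a continuous clockwise angle of $B^{-1}\vec u(R,E)$. The Christoffel--Darboux formula says that
\begin{equation}\label{eq:CD}
 \Phi'(E)=K_R(E)\big/\norm{B^{-1}\vec u(R,E)}^2 .
\end{equation}
We also need variation of constants. Let $f,g$ be real solutions such that $Y(n)=[\vec f(n),\vec g(n)]\in\SL$. Let $y$ solve the equation in which $E$ is replaced by $E+q(n)$. Then $\vec y(n)=Y(n)c(n)$, where
\begin{equation}\label{eq:voc}
 c(n)-c(n-1)=q(n)y(n)\begin{pmatrix}g(n)\\-f(n)\end{pmatrix},\qquad
 y(n)=f(n)c_1(n-1)+g(n)c_2(n-1).
\end{equation}

\subsection{Truncated spectral measures}
Let $h^R$ be the restriction of $h$ to $\{1,\ldots,R\}$ with $-i$ added to its last diagonal entry. It has no real eigenvalues, and
\[
 \Im\langle e_n,(h^R-E)^{-1}e_n\rangle=|\langle e_R,(h^R-E)^{-1}e_n\rangle|^2=u(n,E)^2/\norm{\vec u(R,E)}^2 .
\]
Thus for $n\leq R$ and $\Im z>0$
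\begin{equation}\label{eq:muR}
 \langle e_n,(h^R-z)^{-1}e_n\rangle=\int\frac{u(n,E)^2}{E-z}\,d\mu^R(E),\qquad
 d\mu^R(E):=\frac{dE}{\pi\norm{\vec u(R,E)}^2}.
\end{equation}
In particular, $u(n,\cdot)^2\mu^R$ are probability measures which converge weakly to $u(n,\cdot)^2\mu$.

Let $\xi\neq\RR\times\{0\}$ be a line through the origin of $\RR^2$. The $R$ energies with $\vec u(R,E)\in\xi$ are called \emph{nodes}. Let $\omega_{R,\xi}$ be the probability measure with mass $1/K_R(E)$ at each node $E$. By \eqref{eq:CD} with $B=1$,
\begin{equation}\label{eq:av}
 \mu^R=\int\omega_{R,\xi}\,d\xi,
\end{equation}
where $d\xi$ is the uniform probability measure on lines.

\begin{lemma}\label{lem:CMS}
Fix $R$, $\xi$ and a compact interval $I$. Let $\mu'$ be the spectral measure, for the same parity, of a potential equal to $v$ on $[1,R]$.
\begin{enumerate}[label=(\roman*)]
\item If an interval $I^+\supset I$ contains a node strictly on each side of $I$, then $\omega_{R,\xi}(I^+)\geq\mu(I)$.
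\item If $[E-\Delta,E]$ and $[E,E+\Delta]$ contain two nodes each for all $E\in I$, then $\mu|_I\prec_\Delta\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_R$ be the nodes, $x_0=-\infty$, $x_{R+1}=\infty$, and $t_j=\omega_{R,\xi}((-\infty,x_j])$. The Markov--Stieltjes inequalities \cite[Section 7]{Si3} state that
\[
 \mu((-\infty,x_j])\leq t_j\leq\mu((-\infty,x_{j+1})),
\]
and the same holds for $\mu'$. So for $t\in(t_{j-1},t_j)$ the $t$-quantiles of $\mu$ and $\mu'$ lie in $(x_{j-1},x_{j+1})$, while that of $\omega_{R,\xi}$ is $x_j$. Both claims follow by coupling the measures through their quantiles.
\end{proof}

\begin{lemma}\label{lem:quasi}
Let $0<\eps<1$ and $\zeta>0$. Let $S\subset\RR$ be a finite set whose points are at least $2\zeta/\eps^2$ apart. Suppose that numbers $a_E>0$ with $\sum_{E\in S}a_E\leq1$ satisfy
\[
 a_EK_R(E)\leq1+\eps,\qquad a_E\norm{\vec u(R,E)}^2\leq\zeta .
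\]
Then the closed $\zeta/\eps^2$-neighbourhood $U$ of $S$ satisfies $\mu^R(U)\geq\sum_{E\in S}a_E-6\eps$.
\end{lemma}

\begin{proof}
Put $y=\zeta/\eps$ and, for $E\in S$, $g=(h^R-E-iy)^{-1}e_1$. Then $\Im g(1)=|g(R)|^2+y\norm g^2$. Since $h^R$ equals its transpose, pairing the equation for $g$ with $u=u(\cdot,E)$ gives
\[
 1=-\big(u(R+1)+iu(R)\big)g(R)-iy\sum_{n\leq R}u(n)g(n).
\]
By the Cauchy--Schwarz inequality, $1\leq(\norm{\vec u(R)}^2+yK_R(E))\Im g(1)$. Hence
\[
 \int\frac{y^2}{(x-E)^2+y^2}\,d\mu^R(x)=y\Im g(1)\geq(1-2\eps)a_E .
\]
Sum over $E\in S$. For a given $x$, the nearest point of $S$ contributes at most $1_U(x)+\eps^2$ to the integrand. The other points contribute at most $2\sum_{j\geq1}\eps^2/(2j-1)^2\leq3\eps^2$.
\end{proof}

\subsection{Eventually periodic potentials}
We use standard Floquet theory, see \cite[Chapter 7]{Te}. Let $v$ be eventually periodic, with essential spectrum $\ess(v)$. There are only finitely many eigenvalues outside $\ess(v)$. For $E\notin\ess(v)$ there is an exponentially decaying solution, unique up to a factor. Locally in $E$ it can be chosen smooth, and its decay is locally uniform.

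Suppose that $v(L+\cdot)$ is $\ell$-periodic and that, on some interval, its transfer matrix has the form $T_\ell(E)=D(E)\Rot(\theta(E))D(E)^{-1}$ with $D(E)\in\SL$ and $\theta(E)\notin\pi\ZZ$. The Weyl solution at $L$ is then one of the vectors $D(E)(1,\pm i)^\top$. Therefore, on this interval,
\begin{equation}\label{eq:dens}
 d\mu(E)=\frac{dE}{\pi\norm{D(E)^{-1}\vec u(L,E)}^2}.
\end{equation}

\begin{fact}\label{fact:Av}
For every $\eta>0$ there is a real periodic sequence, bounded by $\eta$, whose Schr\"odinger operator on $\ZZ$ has spectrum of measure less than $\eta$.
\end{fact}

Indeed, by Avila \cite[Theorem 1.1]{Av1} a dense set of limit periodic potentials has spectrum of measure zero. These are uniform limits of periodic potentials, and the measure of the spectrum is upper semicontinuous.

\section{Insulators built from mirrors and slow media}\label{sec:constr}

Put $\calE_k=[-2+1/k,\,2-1/k]$. In the first two subsections we fix $k\in\NN$, a finite set $F\subset\calE_k$ and $0<\delta'\leq1/(2k)$. All words have entries in $(0,\delta')$. It is essential that the constants $C$ do not depend on $F$ or $\delta'$.

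\subsection{Prescribing transfer matrices at finitely many energies}
Choose $c\in(\delta'/3,2\delta'/3)$ with $\lambda+\lambda'\neq2c$ for all $\lambda,\lambda'\in F$. Write $\lambda-c=2\cos\kappa_\lambda$ with $\kappa_\lambda\in(0,\pi)$. Then $\sin^2\kappa_\lambda\geq1/(4k)$, so
\[
 Z_\lambda=\frac1{\sqrt{\sin\kappa_\lambda}}\begin{pmatrix}\cos\kappa_\lambda&-\sin\kappa_\lambda\\1&0\end{pmatrix}\in\SL
 \qquad\text{satisfies}\qquad\norm{Z_\lambda^{\pm1}}^2\leq4\sqrt k .
\]
Put $\tilde T_n(\lambda)=Z_\lambda^{-1}T_n(\lambda)Z_\lambda$. For the constant potential $c$ this is $\Rot(n\kappa_\lambda)$.

\begin{lemma}\label{lem:steer}
The following holds simultaneously for all $\lambda\in F$, with any prescribed accuracy.
\begin{enumerate}[label=(\roman*)]
\item Given positive definite $Q_\lambda\in\SL$, there is a word of some length $\ell$ such that $\tilde T_\ell(\lambda)$ is close to $Q_\lambda$, and for $n\leq\ell$ the matrix $\tilde T_n(\lambda)$ is close to $\Rot(n\kappa_\lambda)Q_\lambda^{n/\ell}$.
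\item Given $g_\lambda\in\SL$, there is a word of some length $\ell$ such that $\tilde T_\ell(\lambda)$ is close to $g_\lambda$. If all $\norm{g_\lambda}\leq2$, then we can also have $\norm{\tilde T_n(\lambda)}\leq C_0$ for $0\leq n\leq\ell$, with an absolute constant $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\log Q_\lambda=\left(\begin{smallmatrix}x_\lambda&y_\lambda\\y_\lambda&-x_\lambda\end{smallmatrix}\right)$. For large $\ell$ take the word
\[
 v(n)=c+\frac4\ell\sum_{\lambda\in F}\sin\kappa_\lambda\,\big(x_\lambda\sin2n\kappa_\lambda+y_\lambda\cos2n\kappa_\lambda\big),\qquad1\leq n\leq\ell .
\]
Fix $\lambda$, put $\kappa=\kappa_\lambda$ and write $\tilde T_n(\lambda)=\Rot(n\kappa)A_n$. By \eqref{eq:voc},
\[
 A_nA_{n-1}^{-1}=1+\frac{v(n)-c}{2\sin\kappa}
 \begin{pmatrix}\sin2n\kappa&\cos2n\kappa-1\\\cos2n\kappa+1&-\sin2n\kappa\end{pmatrix}
 =1+\frac{\log Q_\lambda+W_n}{\ell}.
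\]
Here $W_n$ is a trigonometric polynomial in $n$, independent of $\ell$. Up to sign, its frequencies are $4\kappa$, the numbers $2\kappa_{\lambda'}$, and the numbers $2\kappa\pm2\kappa_{\lambda'}$ with $\lambda'\neq\lambda$. By the choice of $c$ none of them is in $2\pi\ZZ$, so the sums $W_1+\dots+W_n$ are bounded. The matrices $(1-\ell^{-1}(W_1+\dots+W_n))A_n$ are therefore multiplied at each step by $1+\ell^{-1}\log Q_\lambda+O(\ell^{-2})$. Hence $A_n=Q_\lambda^{n/\ell}+O(1/\ell)$ uniformly in $n\leq\ell$. Finally, by Dirichlet's theorem we can let $\ell\to\infty$ so that all $\Rot(\ell\kappa_\lambda)\to1$.

(ii) For positive definite $Q,Q'\in\SL$ of norm at most $2$, the polar decomposition gives $QQ'Q''=\Rot(\theta)$ with a positive definite $Q''$ of norm at most $4$. This rotation depends continuously on $Q,Q'$. It is trivial for $Q=Q'=1$ and non-trivial if $Q,Q'$ do not commute. So these rotations fill an arc, and a fixed power of this arc contains all rotations. Consequently every $g\in\SL$ is a product of a fixed number of positive definite matrices in $\SL$, whose norms are at most $4$ if $\norm g\leq2$. Now concatenate words given by (i).
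\end{proof}

\subsection{Mirrors and slow media}
In the next lemma $b$ is the mirror and $p$ is the slow medium. Condition (i) says that a Bloch wave of $p$ with unit current has intensity at least $M$ everywhere.

\begin{lemma}\label{lem:media}
Let $M\geq1$, $\eps>0$, and let $\sigma$ be a finite positive measure. There are an eventually periodic potential $b$ and an $\ell$-periodic potential $p$, both with values in $(0,\delta')$, such that $\sigma(\ess(b))<\eps$ and the following holds. The points $\lambda\in F$ are interior points of disjoint compact intervals $J_\lambda\subset\calE_{k+1}\setminus\ess(b)$, and for $E\in J_\lambda$:
\begin{enumerate}[label=(\roman*)]
\item the transfer matrices of $p$ satisfy $T_\ell(E)=D(E)\Rot(\theta(E))D(E)^{-1}$ with continuous $D(E)\in\SL$ and $\theta(E)\notin\pi\ZZ$, and the matrices $D_n(E)=T_n(E)D(E)$ satisfy
\[
 M\leq\norm{D_n(E)}^2\leq CkM\quad(n\geq0),\qquad
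 \norm{D_n(\lambda)^{-1}D_n(E)-1}\leq\tfrac12\quad(0\leq n<\ell);
\]
\item the decaying solution $\varphi$ for $b$ satisfies
\[
 \norm{\vec\varphi(n,E)}^2\leq Ck\norm{\vec\varphi(0,E)}^2\quad(n\geq0),\qquad
 \norm{D(E)^{-1}\vec\varphi(0,E)}^2\geq M\norm{\vec\varphi(0,E)}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence from Fact \ref{fact:Av} with a very small $\eta$ and add to it a constant $t\in(\delta'/3,2\delta'/3)$. This shifts its spectrum by $t$. By Fubini's theorem we can choose $t$ so that the resulting potential $b_0$ has $\sigma(\ess(b_0))<\eps$ and $F\cap\ess(b_0)=\emptyset$.

Let $\varphi_0$ be the decaying solution for $b_0$ at $\lambda$, scaled so that $z=Z_\lambda^{-1}\vec\varphi_0(0)$ is a unit vector. Put $m=\sup_n\norm{Z_\lambda^{-1}\vec\varphi_0(n)}$ and choose a positive definite $Q_\lambda\in\SL$ with $Q_\lambda z=z/m$. Let $b$ be the word of Lemma \ref{lem:steer}(i) followed by $b_0$. Scale $\varphi$ to be $\varphi_0/m$ after this word. Up to a small error, $\norm{Z_\lambda^{-1}\vec\varphi(n)}$ decreases from $1$ to $1/m$ along the word, and afterwards it is at most $1$. Hence $\norm{\vec\varphi(n,\lambda)}\leq8\sqrt k\,\norm{\vec\varphi(0,\lambda)}$ for all $n$.

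Put $M'=9C_0^2\sqrt k\,M$. Let $B\in\SL$ be positive definite and have $Z_\lambda^{-1}\vec\varphi(0,\lambda)$ as an eigenvector with eigenvalue $1/\sqrt{M'}$. Then $\norm B^2=M'$, and $g_\lambda=B\Rot(1/M')B^{-1}$ has norm at most $2$. Let $p$ repeat periodically the word of Lemma \ref{lem:steer}(ii). If the accuracy is high, then $\tilde T_\ell(\lambda)=B'\Rot(\theta)B'^{-1}$ with $B'$ close to $B$ and $\theta$ close to $1/M'$. Put $D(\lambda)=Z_\lambda B'$, so that $D_n(\lambda)=Z_\lambda\tilde T_n(\lambda)B'$. For $0\leq n\leq\ell$ we get
\[
 \frac{M'}{8\sqrt k\,C_0^2}\leq\norm{D_n(\lambda)}^2\leq8\sqrt k\,C_0^2M',\qquad
 \norm{D(\lambda)^{-1}\vec\varphi(0,\lambda)}^2\geq\frac{M'}{8\sqrt k}\norm{\vec\varphi(0,\lambda)}^2 .
\]
Also $D_{n+\ell}=D_n\Rot(\theta)$. So all the required inequalities hold strictly at $E=\lambda$. They persist on a small interval $J_\lambda$, by continuity and by the locally uniform decay of $\varphi$.
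\end{proof}

\subsection{The main result and its consequence on the lattice}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $0<\delta\leq1$. There are potentials $v_1,\ldots,v_d:\NN\to[0,\delta]$, tending to zero, whose spectral measures $\mu_1,\ldots,\mu_d$ have the following properties for every choice of the $d$ parities.
\begin{enumerate}[label=(\alph*)]
\item The convolution of the measures $\mu_i|_{[-2,2]}$, $1\leq i\leq d$, is absolutely continuous.
\item For every $\eta>0$ there are compact sets $U_i(R)\subset[-4,4]$ such that
\[
 \liminf_{R\to\infty}\mu_i^R(U_i(R))\geq1-\eta,\qquad
 \lim_{R\to\infty}|U_1(R)+\dots+U_d(R)|=0 .
\]
\end{enumerate}
\end{theorem}

We postpone the proof and first derive Theorem \ref{thm:A}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $\delta\leq1$. Apply Theorem \ref{thm:main} with $\delta/d$ and set
\[
 V(x)=v_1(n_1)+\dots+v_d(n_d),\qquad n_i=\max(x_i,1-x_i).
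\]
The reflections $x_i\mapsto1-x_i$ split $\ell^2(\ZZ^d)$ into $2^d$ sectors, labelled by the parities. In each sector $H$ is the Kronecker sum of the operators $h_i$, and $H_R-i\Theta_R$ is the Kronecker sum of the matrices $h_i^R$. So the spectral measure of $H$ at $e_x$ is the average, over the parities, of the convolutions of the measures $u_i(n_i,\cdot)^2\mu_i$.

Since $v_i\to0$, the support of $\mu_i|_{[-2,2]}$ is $[-2,2]$. The rest of $\mu_i$ is carried by $(2,\infty)$. Expand the convolution accordingly. The term formed by the $d$ restrictions to $[-2,2]$ is a.c.\ and has support $[-2d,2d]$. All other terms are carried by $(4-2d,\infty)$. This proves (a) and (b).

By \eqref{eq:muR} and the uniqueness of the Laplace transform,
\[
 \langle e_n,e^{-ith^R}e_n\rangle=\int e^{-itE}u(n,E)^2\,d\mu^R(E),\qquad t\geq0 .
\]
These amplitudes multiply under Kronecker sums. Hence $\varrho_{R,x}$ is the average, over the parities, of the densities $\varrho$ of the convolutions of the measures $u_i(n_i,\cdot)^2\mu_i^R$. By weak convergence, the mass of these measures outside $[-4,4]$ tends to zero. On $[-4,4]$ the polynomials $u_i(n_i,\cdot)^2$ are bounded by a constant $C_x$. Therefore
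\[
 \int\min(\varrho,1)\,dE\leq|U_1(R)+\dots+U_d(R)|+dC_x\eta+o(1).
\]
As $\eta$ is arbitrary, $\varrho_{R,x}\to0$ in measure for every $x$. Lemma \ref{lem:res} now gives (c).
\end{proof}

\subsection{One stage of the construction}\label{sec:stage}
Set
\[
 \eps_k=2^{-k},\qquad M_k=2^{k^3},\qquad\delta_k=2^{-k}\delta .
\]
In this subsection $k$ is fixed, and we write $\eps=\eps_k$, $M=M_k$.

Let $\hat w$ be an eventually periodic half-line potential. For each parity let $\sigma$ be its spectral measure. We call its eigenvalues $\lambda\in\calE_k\setminus\ess(\hat w)$ \emph{levels} and put $a_\lambda=\sigma(\{\lambda\})$. There are finitely many levels. Each belongs to only one parity, because the decaying solution is unique, and statements about a level refer to that parity.

Apply Lemma \ref{lem:media} with $\delta'=\delta_k$ to the set $F$ of all levels and to the sum of the two measures $\sigma$. This fixes $b,p,\ell,J_\lambda$ and $D$. We shall choose a large $L_0$, then a small $\gamma>0$, and finally a large $R'$. Put
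\[
 I_\lambda=[\lambda-\gamma/\eps,\ \lambda+\gamma/\eps].
\]
The first step turns all levels into resonances of the same width $\gamma$.

\begin{proposition}\label{prop:open}
For all large $L_0$, and then for all small $\gamma$, there are $L>L_0$ and a potential $w$ with the following properties. It equals $\hat w$ on $[1,L_0]$, takes values in $(0,\delta_k)$ afterwards, and $w(L+\cdot)=p$. Let $u$ and $K_R$ refer to $w$, and put $A(E)=\norm{D(E)^{-1}\vec u(L,E)}$. Then, for every level $\lambda$:
\begin{enumerate}[label=(\roman*)]
\item $a_\lambda K_{2L}(\lambda)\leq1+\eps$, and $a_\lambda\norm{\vec u(R,\lambda)}^2\leq1/(M^2R)$ for $L_0\leq R\leq2L$;
\item $a_\lambda K_L(E)\leq2$ and $\gamma/2\leq a_\lambda A(E)^2\leq(1+\eps)\gamma(1+x^2)$ for $E=\lambda+\gamma x\in I_\lambda$.
\end{enumerate}
Moreover, $\pm2$ are not eigenvalues for $w$, for either parity.
\end{proposition}

\begin{proof}
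Let $\eps'>0$ be small in terms of $\eps$, and put $\mathcal U_\lambda=\{B\in\SL:\norm{D(\lambda)^{-1}B-1}<\eps'\}$. Consider any $B_\lambda\in\mathrm{SO}(2)\cup\overline{\mathcal U_\lambda}$ and $r_\lambda\in[1/2,1]$, $\lambda\in F$. By Lemma \ref{lem:steer}(ii) there is a word, of length at least $2$, whose total transfer matrix $T$ satisfies
\begin{equation}\label{eq:family}
 T(\lambda)B_\lambda\diag(1/r_\lambda,r_\lambda)\in\mathcal U_\lambda,\qquad\lambda\in F.
\end{equation}
By compactness, a finite family of words suffices for all such data. The constants $C'$ below may depend on this family and on $p$, but not on $L_0$ or $\gamma$.

Let $f=\sqrt{a_\lambda}\,u(\cdot,\lambda)$. Up to the site $L_0+1$ this is the normalized eigenfunction for $\hat w$, so $t_\lambda=\norm{\vec f(L_0)}$ is exponentially small in $L_0$. Choose a second solution $g$ such that $Y(n)=[\vec f(n),\vec g(n)]$ satisfies $Y(L_0)=B\diag(t_\lambda,1/t_\lambda)$ with a rotation $B$. Let $\sqrt\gamma<t_\lambda$ for all $\lambda$. By \eqref{eq:family}, appending one word of the family changes each matrix $Y=B\diag(t,1/t)$ into $B'\diag(t',1/t')$, where $B'\in\mathcal U_\lambda$ and $t'=\max(t/2,\sqrt\gamma)$. Repeating this, we reach a site $L=O(\log(1/\gamma))$ at which, for all levels,
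\begin{equation}\label{eq:YL}
 Y(L)=B\diag(\gamma^{1/2},\gamma^{-1/2}),\qquad B\in\mathcal U_\lambda .
\end{equation}
After $L$ we continue with $p$.

The number $2$, or $-2$, can be an eigenvalue only if $\vec u(L)$ lies on a certain line determined by $p$. This is a non-trivial polynomial condition on $(w(L-1),w(L))$. An arbitrarily small change of these two values therefore gives the last assertion and preserves \eqref{eq:YL}.

The construction and Lemma \ref{lem:media}(i) give
\[
 \norm{\vec f(n)}^2\leq C'\big(t_\lambda^2\,2^{-(n-L_0)/C'}+\gamma\big)\quad(n\geq L_0),\qquad
 \norm{\vec g(n)}^2\leq C'/\gamma\quad(L_0\leq n\leq L).
\]
Since $L_0t_\lambda^2$ and $L\gamma$ are as small as we wish, (i) follows. Write $\norm\cdot_L$ for the norm of $\ell^2(\{1,\ldots,L\})$. The same bounds show that $|\norm f_L^2-1|<\eps'$ and that $\gamma\norm g_L\to0$ as $\gamma\to0$.

Let $y=\sqrt{a_\lambda}\,u(\cdot,\lambda+\gamma x)$ with $|x|\leq1/\eps$. Use \eqref{eq:voc} with $q=\gamma x$ and $c(0)=(1,0)^\top$. As in \cite{JL}, the Cauchy--Schwarz inequality gives
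\[
 \norm{y-f}_L\leq2\gamma|x|\,\norm f_L\norm g_L\norm y_L .
\]
So, uniformly in $x$ as $\gamma\to0$, we have $\norm{y-f}_L\to0$, $c_1(L)\to1$ and $c_2(L)/\gamma=-x\norm f_L^2+o(1)$. By \eqref{eq:YL},
\[
 \vec y(L)=\sqrt\gamma\,B\big((1,-x\norm f_L^2)^\top+o(1)\big).
\]
As $\norm{D(E)^{-1}B-1}\leq\eps'+o(1)$, this proves (ii).
\end{proof}

Let $\tau$ be the spectral measure of $w$, and $\tau^R$ its truncation \eqref{eq:muR}. By \eqref{eq:dens} and Proposition \ref{prop:open}(ii),
\begin{equation}\label{eq:Cauchy}
 d\tau(E)\geq\frac{a_\lambda}{1+\eps}\,\frac{\gamma\,dE}{\pi((E-\lambda)^2+\gamma^2)}\ \text{ on }I_\lambda,\qquad
 \tau(I_\lambda)\geq(1-2\eps)a_\lambda .
\end{equation}
The next three statements hold if $L_0$ is large enough and then $\gamma$ is small enough.

\begin{lemma}\label{lem:phase}
Let $\lambda$ be a level and $R\geq2L$. Let $n\in\{0,\ldots,\ell-1\}$ be the residue of $R-L$ modulo $\ell$, and let $\Phi(E)$ be the clockwise angle of $D_n(\lambda)^{-1}\vec u(R,E)$. Then on $J_\lambda$
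\[
 K_R\geq\frac{MRA^2}{10},\qquad\frac{MR}{25}\leq\Phi'\leq\frac{4K_L}{A^2}+CkMR .
\]
\end{lemma}

\begin{proof}
We have $\vec u(L+j\ell+m)=D_m\Rot(j\theta)z$, where $z=D^{-1}\vec u(L)$ has norm $A$. Hence $K_R-K_L\leq CkMRA^2$. On $J_\lambda$ the angle $\theta$ stays away from $\pi\ZZ$. So the averages over $j$ of $\norm{D_m\Rot(j\theta)z}^2/A^2$ converge to $\frac12\tr D_m^\top D_m\geq M/2$, uniformly in $E$ and $z$. Since $R-L\geq L_0$ is large,
\[
 K_R\geq\frac12\sum_{L<m<R}\norm{\vec u(m)}^2\geq\frac{MA^2(R-L)}5\geq\frac{MRA^2}{10}.
\]
By Lemma \ref{lem:media}(i), $A/2\leq\norm{D_n(\lambda)^{-1}\vec u(R,E)}\leq3A/2$. It remains to use \eqref{eq:CD}.
\end{proof}

The mismatch between a slow wave and a reservoir appears as the second power of $M$ in the following bound.

\begin{proposition}\label{prop:slow}
For every level $\lambda$ and every $R\geq2L$ there is $U_\lambda\subset J_\lambda$ with $\tau^R(U_\lambda)\geq(1-3\eps)a_\lambda$. It is a union of at most $Ck\eps^{-1}(1+\gamma MR)$ closed intervals of length at most $C/(\eps M^2R)$.
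\end{proposition}

\begin{proof}
We use $n$ and $\Phi$ from Lemma \ref{lem:phase}. Extend $I_\lambda$ on each side until $\Phi$ has changed by $\pi$, and call the result $I^+$. Each extension is at most $25\pi/(MR)$ long, so $I^+\subset J_\lambda$. By Lemma \ref{lem:CMS}(i) and \eqref{eq:Cauchy}, $\omega_{R,\xi}(I^+)\geq(1-2\eps)a_\lambda$ for all $\xi$.

Call a line \emph{good} if it makes an angle at least $\eps$ with the direction most contracted by $D_n(\lambda)^{-1}$. Let $U_\lambda$ consist of those $E\in I^+$ for which $\vec u(R,E)$ lies on a good line. By \eqref{eq:av},
\[
 \tau^R(U_\lambda)\geq(1-2\eps/\pi)(1-2\eps)a_\lambda\geq(1-3\eps)a_\lambda .
\]
Since $\norm{D_n(\lambda)}^2\geq M$, the matrix $D_n(\lambda)^{-1}$ maps the good lines onto an arc of length at most $2/(\eps M)$. Thus $U_\lambda$ is the part of $I^+$ where $\Phi$ lies in this arc modulo $\pi$. The bound on the lengths follows from $\Phi'\geq MR/25$. By Proposition \ref{prop:open}(ii) we have $K_L/A^2\leq4/\gamma$ on $I_\lambda$. So the increase of $\Phi$ over $I^+$ is at most $2\pi+2\gamma\eps^{-1}(16/\gamma+CkMR)$, which bounds the number of intervals.
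\end{proof}

We now terminate the slow medium by the mirror. For $R'\geq2L$ with $R'\equiv L\pmod\ell$, let $\hat w'$ equal $w$ on $[1,R']$ and let $\hat w'(R'+\cdot)=b$. Let $\sigma'$ be its spectral measure. The \emph{children} of a level $\lambda$ are the eigenvalues for $\hat w'$, of the same parity, in $[\lambda-2\gamma/\eps,\lambda+2\gamma/\eps]\subset J_\lambda$.

\begin{proposition}\label{prop:close}
For all sufficiently large such $R'$, and for each parity, the following holds. Here $u$ refers to $\hat w'$.
\begin{enumerate}[label=(\roman*)]
\item Any two children, of the same level or not, are at least $1/(CkMR')$ apart.
\item Every child $E$ satisfies $\sigma'(\{E\})\norm{\vec u(R,E)}^2\leq Ck/(M^2R)$ for all $R\geq R'$.
\item If $\sigma'_\lambda$ is the restriction of $\sigma'$ to the children of $\lambda$, then $\tau|_{I_\lambda}\prec_\Delta\sigma'_\lambda$ with $\Delta=50\pi/(MR')$.
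\item $\sigma'(\ess(\hat w'))<\eps$ and $K_{R'}(\pm2)\geq k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use Lemma \ref{lem:phase} with $R=R'$, so that $n=0$. Let $\Psi(E)$ be the clockwise angle of $D(\lambda)^{-1}\vec\varphi(0,E)$. An energy $E\in J_\lambda$ is an eigenvalue exactly when $\vec u(R',E)$ is parallel to $\vec\varphi(0,E)$, that is, when $\Phi-\Psi\in\pi\ZZ$. The functions $\Psi'$ and $K_L/A^2$ are bounded on $J_\lambda$ and independent of $R'$. So $0<\Phi'-\Psi'\leq CkMR'$ for large $R'$. As the intervals $J_\lambda$ are disjoint, (i) follows.

For a child $E$, Lemma \ref{lem:media}(ii) gives $A^2=\norm{D(E)^{-1}\vec u(R')}^2\geq M\norm{\vec u(R')}^2$. Hence
\[
 \sigma'(\{E\})\norm{\vec u(R')}^2\leq\frac{\norm{\vec u(R')}^2}{K_{R'}(E)}\leq\frac{10}{M^2R'} .
\]
For $R'\leq R\leq2R'$ we have $\norm{\vec u(R)}^2\leq Ck\norm{\vec u(R')}^2$ by Lemma \ref{lem:media}(ii). For $R>2R'$ and large $R'$, the uniform exponential decay of $\varphi$ gives $\norm{\vec u(R)}^2\leq\norm{\vec u(R')}^2/R$. This proves (ii).

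On a closed subinterval of $J_\lambda$ of length $\Delta$ the angle $\Phi$ increases by at least $2\pi$, so it contains two nodes. By Lemma \ref{lem:CMS}(ii), $\tau|_{I_\lambda}\prec_\Delta\sigma'$. For large $R'$ we have $\Delta\leq\gamma/\eps$, and $\sigma'$ is atomic on $J_\lambda$. This gives (iii).

The set $\ess(\hat w')=\ess(b)$ is closed, has $\sigma$-measure less than $\eps$, and was fixed before $L_0$. The spectral measures of all potentials equal to $\hat w$ on $[1,L_0]$ have the same first $2L_0$ moments as $\sigma$. So the first part of (iv) holds for large $L_0$. The second part holds because $\pm2$ are not eigenvalues for $w$.
\end{proof}

\subsection{The proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the induction.} Stage $k$ acts on the coordinate $i\equiv k\pmod d$. For $1\leq k\leq d$ put $\hat w_k=0$ and $R_k=k$. These potentials have no levels, which is allowed.

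At stage $k$ we apply Section \ref{sec:stage} to $\hat w_k$, with $L_0\geq R_k$. We obtain $\gamma_k$, $L_k$ and $w_k$. The choice of $R'$ is left to stage $k+1$. There we take $\gamma_{k+1}$ so small that some number $R'=R_{k+d}$, admissible in Proposition \ref{prop:close} for stage $k$, satisfies
\begin{equation}\label{eq:sync}
 1\leq\eps_kM_k\gamma_{k+1}R_{k+d}\leq2,\qquad
 R_{k+d}>\max(R_{k+d-1},M_{k+d}),\qquad\gamma_{k+1}\leq\eps_k\gamma_k .
\end{equation}
We let $\hat w_{k+d}$ be the resulting potential $\hat w'$. Because $d\geq2$, the potential $\hat w_{k+1}$ is known before this choice is made, so the procedure is not circular. The children from stage $k$ are levels at stage $k+d$.

Define $v_i$ by $v_i=w_k$ on $[1,R_{k+d}]$ for all $k\equiv i$. Then $0\leq v_i\leq\delta$ and $v_i\to0$. Fix the parities. Let $\sigma_k$ be the spectral measure of $\hat w_k$, and $F_k$ its set of levels, for the parity of its coordinate. Along $k\equiv i$ the measures $\sigma_k$ converge weakly to $\mu_i$. By Proposition \ref{prop:close}(iv), $\mu_i(\{\pm2\})=0$ and $\sigma_k(F_k)\geq\sigma_k(\calE_k)-\eps_{k-d}$ for $k>d$. Hence
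\[
 \liminf_{k\to\infty,\ k\equiv i}\sigma_k(F_k)\geq\mu_i([-2,2]).
\]

Fix $\eta\in(0,1)$ and a large $k_0$. Let $S_k=F_k$ for $k_0\leq k<k_0+d$, and let $S_{k+d}$ consist of the children of the points of $S_k$. Put $\alpha_k=\sigma_k|_{S_k}$ and $m_k=\norm{\alpha_k}$. By \eqref{eq:Cauchy} and Proposition \ref{prop:close}(iii), $m_{k+d}\geq m_k-2\eps_k$. So we can choose $k_0$ such that
\begin{equation}\label{eq:mass}
 m_k\geq\mu_i([-2,2])-\eta,\qquad k\geq k_0,\ k\equiv i .
\end{equation}

\emph{Step 2: absolute continuity.} Let $\calP_k$ be the Cauchy distribution with density $\gamma_k/(\pi(E^2+\gamma_k^2))$. Consider the a.c.\ measures
\[
 \nu_k=\calP_k*\alpha_k*\alpha_{k+1}*\dots*\alpha_{k+d-1},\qquad k\geq k_0 .
\]
Widths add under convolution of Cauchy distributions, so $\norm{\calP_k*\calP_{k+1}-\calP_k}\leq\gamma_{k+1}/\gamma_k\leq\eps_k$.

Let $\beta_k$ be the sum over $\lambda\in S_k$ of the minorants of $\tau$ in \eqref{eq:Cauchy}, each restricted to its interval $I_\lambda$. Then $\beta_k\leq\calP_k*\alpha_k$ and $\norm{\beta_k}\geq m_k-2\eps_k$. By Proposition \ref{prop:close}(iii) and \eqref{eq:sync}, $\beta_k\prec_\Delta\alpha_{k+d}$ with $\Delta\leq C\eps_k\gamma_{k+1}$. A translation by $t$ changes $\calP_{k+1}$ by at most $|t|/\gamma_{k+1}$ in norm. Therefore
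\[
 \norm{\calP_{k+1}*(\calP_k*\alpha_k-\alpha_{k+d})}\leq(m_k-\norm{\beta_k})+C\eps_k+(m_{k+d}-\norm{\beta_k}).
\]
Comparing both $\nu_k$ and $\nu_{k+1}$ with $\calP_{k+1}*\nu_k$, we obtain
\[
 \norm{\nu_{k+1}-\nu_k}\leq C\eps_k+m_{k+d}-m_k .
\]
The right-hand sides have bounded partial sums. So $\nu_k$ converges in norm to an a.c.\ measure $\nu$.

Every weak limit point of $\alpha_k$ along $k\equiv i$ is at most $\mu_i|_{[-2,2]}$. Hence $\nu$ is dominated by the convolution in (a), and by \eqref{eq:mass} their masses differ by at most $d\eta$. As $\eta$ is arbitrary, (a) follows.

\emph{Step 3: concentration in one coordinate.} From now on the constants in $O(\cdot)$ may depend on $d$, $\eta$ and $k_0$. Put $N_j=\max(1,|S_j|)$. Let $j\equiv i$ be large and $R_j\leq R\leq R_{j+d}$. We claim that there is $U_i(R)\subset[-4,4]$ with $\mu_i^R(U_i(R))\geq1-9\eta$ which is a union of at most
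\begin{equation}\label{eq:cover}
 2^{O(j)}N_j(1+\gamma_jM_jR)\quad\text{closed intervals of length at most}\quad\frac{2^{O(j)}}{M_{j-d}^2R}.
\end{equation}

In this range $\mu_i^R$ is the truncated measure of $w_j$. If $R\geq2L_j$, take the union of the sets $U_\lambda$, $\lambda\in S_j$, from Proposition \ref{prop:slow}. If $R<2L_j$, apply Lemma \ref{lem:quasi} to $S_j$, with $a_E=\sigma_j(\{E\})$, $\eps=\eps_j$ and $\zeta=Cj/(M_{j-d}^2R)$. Its hypotheses hold for the following reasons.
\begin{itemize}
\item The bound on $K_R$ is contained in Proposition \ref{prop:open}(i) for stage $j$.
\item The bound on $\vec u(R)$ is contained there as well if $R\geq L_0$. If $R\leq L_0$, then $w_j=\hat w_j$ on $[1,R]$, and it is Proposition \ref{prop:close}(ii) for stage $j-d$.
\item By Proposition \ref{prop:close}(i), the points of $S_j$ are at least $1/(CjM_{j-d}R_j)$ apart. This exceeds $2\zeta/\eps_j^2$ for large $j$.
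\end{itemize}
In both cases we get a subset of $(-2,2)$ which obeys \eqref{eq:cover} and has $\mu_i^R$-measure at least $m_j-6\eps_j$.

Outside $[-2,2]$ the measure $\mu_i$ is carried by isolated eigenvalues, whose eigenfunctions decay exponentially. Fix finitely many of them which carry all but $\eta$ of this part of $\mu_i$. For large $R$, Lemma \ref{lem:quasi} applies to them with $\eps=\eta$ and $\zeta=R^{-4}$. It gives a fixed number of intervals in $(2,4]$, of total $\mu_i^R$-measure at least $1-\mu_i([-2,2])-7\eta$. Their lengths obey \eqref{eq:cover}, since $R\geq M_j$. Together with \eqref{eq:mass} this proves the claim.

\emph{Step 4: the sum of the sets.} By Proposition \ref{prop:close}(i) and \eqref{eq:sync}, a level of stage $k$ has at most $1+Ck\eps_k^{-1}\gamma_kM_kR_{k+d}\leq2^{O(k)}\gamma_k/\gamma_{k+1}$ children. Thus $\gamma_{k+1}N_{k+d}\leq2^{O(k)}\gamma_kN_k$, and by induction
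\begin{equation}\label{eq:count}
 \gamma_kN_kN_{k+1}\cdots N_{k+d-1}\leq2^{O(k^2)} .
\end{equation}

Given a large $R$, choose $k$ with $R_{k+d-1}\leq R<R_{k+d}$. Step 3 applies with $j=k,\ldots,k+d-1$, once for each coordinate. Note that $M_j/M_{j'}\leq2^{O(k^2)}$ whenever $j$ and $j'$ are within $d$ of $k$. By \eqref{eq:sync} we have $\gamma_kM_kR\geq1$, while for $k<j<k+d$
\[
 \gamma_jM_jR\leq\gamma_{k+1}M_jR_{k+d}\leq2^{O(k^2)} .
\]
By \eqref{eq:cover} and \eqref{eq:count}, the set $U_1(R)+\dots+U_d(R)$ is therefore a union of at most $2^{O(k^2)}M_kR$ intervals of length at most $2^{O(k^2)}/(M_k^2R)$. Its measure is at most $2^{O(k^2)-k^3}$, which tends to zero. Replacing $\eta$ by $\eta/9$ gives (b).
\end{proof}

\section{Some cases in which the equivalence holds}\label{sec:strips}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:res}(ii) it is enough to treat the standard reservoirs. Put
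\[
 G_R(z)=(H_R-i\Theta_R-iP_X-z)^{-1},\qquad r_R(z)=1+2iP_XG_R(z)P_X .
\]
As in Lemma \ref{lem:res}(i), $r_R$ is an analytic function on the upper half-plane whose values are contractions on $\ell^2(X)$.

(a) Let $W(z)=P_X(H-z)^{-1}P_X$. By strong convergence, $r_R(z)\to r(z)=(1-iW(z))^{-1}(1+iW(z))$ for $\Im z>0$. So the boundary values converge weak-$*$ in $L^\infty$. If $\rho(I)=0$, then $W(E+i0)$ is Hermitian and $r(E+i0)$ is unitary for a.e.\ $E\in I$. By the weak lower semicontinuity of the $L^2$ norm,
\[
 \liminf_{R\to\infty}\int_I\tr r_R^*r_R\,dE\geq|X|\,|I| .
\]
Lemma \ref{lem:res}(i) now gives $\calG_R(I)\to0$.

(b) There are $x\in X$ and a set $I_0\subset I$ of positive measure on which all the limits $\psi(y)=\langle e_y,(H-E+i0)^{-1}e_x\rangle$ exist and $\Im\psi(x)<0$. Restricting the equation $(H-E)\psi=e_x$ to $\Lambda_R$, we get
\[
 \psi|_{\Lambda_R}=G_R(E)\,(e_x-iP_X\psi+\chi_R).
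\]
Here $\chi_R$ is supported in $\partial_R$, and $\norm{\chi_R}\leq C\sum_y|\psi(y)|$, with the sum over the sites within distance $1$ of $\partial_R$. Projecting onto $X$ gives
\[
 e_x+iP_X\psi=r_R\,(e_x-iP_X\psi)+2iP_XG_R\,\chi_R .
\]
The matrix $r_R$ is a contraction, and $G_R$ equals its transpose. Hence
\[
 \sqrt{\calT^0_R(E)}\,\norm{\chi_R}\geq\norm{e_x+iP_X\psi}-\norm{e_x-iP_X\psi}.
\]
The right-hand side does not depend on $R$. It is positive on $I_0$, because the squares of the two norms differ by $-4\Im\psi(x)$.

The weak type $(1,1)$ estimate for Cauchy transforms of measures gives $|\{E:|\psi(y)|>t\}|\leq C/t$ for every $y$. If $|\partial_R|$ is bounded, it follows that $|\{E\in I_0:\norm{\chi_R}>t\}|\to0$ as $t\to\infty$, uniformly in $R$. So no subsequence of $\calT_R^0$ tends to zero in measure on $I_0$, which proves (b).
\end{proof}

\end{document}
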